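\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ED}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\emp}{\varnothing}

\title[Hook formulas for skew shapes, one corner at a time]
{Hook formulas for skew shapes,\\ one corner at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the \emph{Naruse hook-length formula}
for all skew shapes. The proof is an induction on the outer shape and works
directly with \emph{excited moves}. It uses no determinants, non-intersecting
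paths, flagged tableaux or insertion algorithms. It also yields the multivariate
version of the formula. A similar induction, combined with the Jacobi--Trudi
identity, gives the $q$-analogue for skew Schur functions.
\end{abstract}

\ytableausetup{smalltableaux}
\maketitle

\section{Introduction}\label{sec:intro}

A counting formula with an elementary statement usually collects proofs for many
years, and one hopes that some of them will need little more than the definitions.
The \emph{Naruse hook-length formula} (NHLF) for standard Young tableaux of skew
shape now has geometric, algebraic and bijective proofs. These first translate
\emph{excited diagrams} into other objects, and then apply a tool made for those
objects.

In this paper we do without the translation. We remove one corner from the outer
shape and record what happens to the excited diagrams and to the hook lengths.
Both changes are simple, and together they prove the formula by induction.

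\subsection{Hook formulas for skew shapes}
Write $f^{\la/\mu}$ for the number of standard Young tableaux of shape $\la/\mu$,
and $h(u)$ for the hook length of a cell $u$ in $\la$. Let $\ED(\la/\mu)$ be the
set of excited diagrams of $\la/\mu$; these are certain subsets of $\la$ of size
$|\mu|$, defined in~\S\ref{ss:def}.

\begin{theorem}[NHLF; Naruse \cite{Nar}]\label{thm:NHLF}
For all partitions $\mu\subseteq\la$, we have:
\begin{equation}\label{eq:NHLF}\tag{NHLF}
f^{\la/\mu}\,=\,|\la/\mu|!\sum_{D\in\ED(\la/\mu)}\ \prod_{u\in\la\setminus D}
\frac{1}{h(u)}\,.
\end{equation}
\end{theorem}

The case $\mu=\emp$ is the hook-length formula of Frame, Robinson and
Thrall~\cite{FRT}, which we do not assume. We also prove the following
$q$-analogue.

\begin{theorem}[First $q$-NHLF; Morales--Pak--Panova \cite{MPP1}]\label{thm:q}
For all partitions $\mu\subseteq\la$, we have:
\[
s_{\la/\mu}(1,q,q^2,\ldots)\,=\sum_{D\in\ED(\la/\mu)}\
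\prod_{(i,j)\in\la\setminus D}\frac{q^{\la'_j-i}}{1-q^{h(i,j)}}\,.
\]
\end{theorem}

\subsection{Earlier proofs}
Naruse's argument rests on the equivariant Schubert calculus of~\cite{IN}; see
also~\cite{NO}. The proofs in~\cite{MPP1} use factorial Schur functions and the
Hillman--Grassl correspondence. In~\cite{MPP2}, Morales, Pak and Panova prove both
theorems for border strips. They then reach general shapes through the
Lascoux--Pragacz identity, Kreiman's description of excited diagrams by
non-intersecting paths, and the Lindstr\"om--Gessel--Viennot lemma.

Three other works treat all shapes at once, by establishing a
\emph{Pieri--Chevalley recursion} for a multivariate sum over excited diagrams.
Konvalinka~\cite{Kon} encodes the terms by bicolored tableaux and iterates an
insertion algorithm. Grinberg, Korniichuk, Molokanov and Khomych~\cite{GKMK} use
flagged tableaux, a refined Jacobi--Trudi formula and further determinant
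identities. Panova and Petrov~\cite{PP} give two short proofs: one by multiple
contour integrals and non-intersecting paths, and one by a six-vertex model and the
Yang--Baxter equation. The last of these is the closest to ours
(see~\S\ref{ss:fin-YB}).

\subsection{The proof in outline}
We use the same recursion (Lemma~\ref{lem:Pieri}); our contribution is its proof.
Let $u$ be a corner of $\la$. The excited diagrams that avoid $u$, and those that
contain $u$, are both described by excited diagrams in $\la-u$
(Lemma~\ref{lem:corner}). Next, label the steps along the boundary of $\la$, so
that each hook length is a difference of two labels. Removing $u$ interchanges two
adjacent steps. If the steps carry their labels with them, then every remaining cell
keeps its weight. The recursion for $\la$ now follows from the recursion for
$\la-u$ by a three-line calculation.

The proof of Theorem~\ref{thm:NHLF} is contained in
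Sections~\ref{sec:notation}--\ref{sec:proof} and relies on no outside result.
Section~\ref{sec:q} is needed only for Theorem~\ref{thm:q}. The origins of the
ideas are discussed in Section~\ref{sec:final}.

\section{Notation and background}\label{sec:notation}

\subsection{Young diagrams}
Fix an integer $d\ge1$. All partitions below have at most $d$ parts, and we identify
them with their Young diagrams, drawn in English notation. The conjugate of $\la$ is
$\la'$, and the hook length of $(i,j)\in\la$ is $h(i,j)=\la_i-i+\la'_j-j+1$. A
\emph{corner} of a partition is a cell whose removal leaves a partition. We write
$\mu\to\nu$ if $\nu$ is a partition obtained by adding one cell to $\mu$. We say
that the cell $(i,j)$ lies on \emph{diagonal} $d+j-i$.

\subsection{Boundary paths}\label{ss:paths}
The \emph{boundary} of $\mu$ is the lattice path that starts at the bottom left of
row $d$, follows the southeast border of $\mu$ by north and east steps, and then
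continues east forever. Number its steps $1,2,3,\ldots$\,. Counting the preceding
steps, we see that
\begin{equation}\label{eq:steps}
\begin{aligned}
&\text{the north step in row $i$ has number }\ \mu_i+d-i+1,\\
&\text{the east step in column $j$ has number }\ j+d-\mu'_j.
\end{aligned}
\end{equation}
In particular, a corner on diagonal $k$ is bordered by steps $k$ and $k+1$, and
removing it interchanges these two steps. For a fixed $k$, put
\[
\ep(\mu)=
\begin{cases}
+1&\text{if steps $k,k+1$ go north, east (a cell can be added on diagonal $k$),}\\
-1&\text{if steps $k,k+1$ go east, north ($\mu$ has a corner on diagonal $k$),}\\
\phantom{+}0&\text{otherwise.}
\end{cases}
\]
When $\ep(\mu)=-1$, let $\mu^-$ be $\mu$ with this corner removed. Otherwise $\mu^-$
is undefined, and \emph{every term or set involving $\mu^-$ is taken to be zero or
empty}.

\section{Excited diagrams}\label{sec:excited}

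\subsection{Definition}\label{ss:def}
Place a token on each cell of $\mu$. An \emph{excited move} takes a token from
$(i,j)$ to $(i+1,j+1)$, provided that the cells $(i+1,j)$, $(i,j+1)$ and
$(i+1,j+1)$ are vacant. An \emph{excited diagram} of $\la/\mu$ is the set of occupied
cells after a sequence of such moves, all taking place inside $\la$
(see~\cite{IN,Kre}). We set $\ED(\la/\mu)=\emp$ if $\mu\not\subseteq\la$.

The four cells involved in a move lie weakly northwest of the final position of the
moving token. So a sequence of moves takes place inside $\la$ if and only if its
\emph{final} diagram is contained in $\la$.

\subsection{Removing a corner}

\begin{lemma}[Corner lemma]\label{lem:corner}
Let $u$ be a corner of $\la$ on diagonal $k$, and let $\ka=\la-u$. For every
partition $\mu$, we have:
\[
\ED(\la/\mu)\,=\,\ED(\ka/\mu)\ \sqcup\
\bigl\{D\cup\{u\}\,:\,D\in\ED(\ka/\mu^-)\bigr\}.
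\]
\end{lemma}

\begin{example}
Let $\la/\mu=332/21$ and $u=(2,3)$, so that $\ka=322$ and $\mu^-=11$. The five
excited diagrams split into the two of $322/21$, and the three of $322/11$ with $u$
added:
\[
\ydiagram{3,3,2}*[*(gray)]{2,1}\quad
\ydiagram{3,3,2}*[*(gray)]{2,0,1+1}
\qquad\text{and}\qquad
\ydiagram{3,3,2}*[*(gray)]{1,1}*[*(gray)]{0,2+1}\quad
\ydiagram{3,3,2}*[*(gray)]{1,2+1,1+1}\quad
\ydiagram{3,3,2}*[*(gray)]{0,1+2,1+1}\ .
\]
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
The diagrams in $\ED(\la/\mu)$ that avoid $u$ are those contained in $\ka$, so they
form $\ED(\ka/\mu)$.

Suppose that $u\in E\in\ED(\la/\mu)$, and that the token $A$ which ends at $u$ starts
at $v$. If a token $B$ starts immediately east or south of $v$, then $B$ blocks $A$
whenever the two have made equally many moves. Hence $B$ makes at least as many moves
as $A$, and ends outside $\la$ because $u$ is a corner. So there is no such $B$, which
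means that $v$ is a corner of $\mu$ and $\mu^-=\mu-v$. Erasing $A$ keeps all the other
moves legal, and therefore $E-u\in\ED(\ka/\mu^-)$.

Conversely, let $\mu^-=\mu-v$ and $D\in\ED(\ka/\mu^-)$. The cell $v$ is the first one
on diagonal $k$ outside $\mu^-$, and $u\notin\mu^-$ since $\mu^-\subseteq\ka$. Thus $u$
is weakly southeast of $v$. As $v$ is a corner of $\mu$, nothing blocks its token, and
we can slide this token to $u$. Now make the moves that take $\mu^-$ to $D$. They
involve only cells of $\ka$, so the token at $u$ blocks none of them. Hence
$D\cup\{u\}\in\ED(\la/\mu)$.
\end{proof}

\section{Proof of the NHLF}\label{sec:proof}

\subsection{Multivariate lemma}
Let $t=(t_1,t_2,\ldots)$ be variables, and give step $r$ of every boundary the
\emph{label} $t_r$. Let $t(\mu)$ be the sum of the labels of the north steps of $\mu$.
On the boundary of $\la$, let $x_i$ be the label of the north step in row $i$, and let
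$y_j$ be the label of the east step in column $j$. Define
\[
W_\la(\mu;t)\,:=\sum_{D\in\ED(\la/\mu)}\ \prod_{(i,j)\in D}(x_i-y_j).
\]

\begin{lemma}[Pieri--Chevalley formula]\label{lem:Pieri}
For all partitions $\la$ and $\mu$, we have:
\begin{equation}\label{eq:Pieri}
\sum_{\mu\to\nu}W_\la(\nu;t)\,=\,\bigl(t(\la)-t(\mu)\bigr)\,W_\la(\mu;t).
\end{equation}
\end{lemma}

\begin{example}
Let $d=2$, $\la=22$ and $\mu=1$. Then $(y_1,y_2,x_2,x_1)=(t_1,t_2,t_3,t_4)$ and
$t(\la)-t(\mu)=(t_3+t_4)-(t_1+t_3)=x_1-y_1$. Equation~\eqref{eq:Pieri} reads
\[
(x_1-y_1)(x_1-y_2)+(x_1-y_1)(x_2-y_1)\,=\,(x_1-y_1)\bigl[(x_1-y_1)+(x_2-y_2)\bigr].
\]
\end{example}

\subsection{Proof of the multivariate lemma}\label{ss:induction}
We use induction on $|\la|$. For $\la=\emp$ both sides vanish, since
$W_\emp(\nu;t)=0$ for $\nu\ne\emp$.

Otherwise, choose a corner $u$ of $\la$, say on diagonal $k$, and let $\ka=\la-u$. The
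weight $x_i-y_j$ of $u$ is $z:=t_{k+1}-t_k$. Let $t'$ be the sequence $t$ with $t_k$ and
$t_{k+1}$ interchanged, and abbreviate
\[
W(\mu):=W_\la(\mu;t),\qquad V(\mu):=W_\ka(\mu;t'),\qquad
a:=t(\la)-t(\mu),\qquad \ep:=\ep(\mu).
\]
In passing from $(\la,t)$ to $(\ka,t')$ we interchange two steps together with their
labels. So all the $x_i$ and $y_j$ stay the same, and Lemma~\ref{lem:corner} gives, for
every $\mu$,
\begin{equation}\label{eq:WV}
W(\mu)\,=\,V(\mu)+z\,V(\mu^-).
\end{equation}
For the same reason $t'(\ka)=t(\la)$, and $t'(\mu^-)=t(\mu)$ when $\mu^-$ is defined.
Also $t'(\mu)=t(\mu)+\ep z$, by the definition of $\ep$. The induction hypothesis for
$(\ka,t')$, applied to $\mu$ and to $\mu^-$, therefore says that
\begin{equation}\label{eq:IH}
\sum_{\mu\to\nu}V(\nu)\,=\,(a-\ep z)\,V(\mu),\qquad\quad
\sum_{\mu^-\to\rho}V(\rho)\,=\,a\,V(\mu^-).
\end{equation}

Next, we claim that
\begin{equation}\label{eq:swap}
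\sum_{\mu\to\nu}V(\nu^-)\,=\sum_{\mu^-\to\rho}V(\rho)\ +\ \ep\,V(\mu).
\end{equation}
Indeed, $\mu$ itself occurs in the left sum exactly when $\ep=1$, and in the right sum
exactly when $\ep=-1$. A partition $\rho\neq\mu$ can occur in either sum only if it is
obtained from $\mu$ by deleting a cell on diagonal $k$ and adding a different cell. Every
such $\rho$ occurs once in each sum, with $\nu=\mu\cup\rho$ on the left and
$\mu^-=\mu\cap\rho$ on the right. This proves the claim.

Combining \eqref{eq:WV}, \eqref{eq:IH} and \eqref{eq:swap}, we obtain
\begin{align*}
\sum_{\mu\to\nu}W(\nu)
&\,=\,\sum_{\mu\to\nu}V(\nu)\,+\,z\sum_{\mu\to\nu}V(\nu^-)\\
&\,=\,(a-\ep z)\,V(\mu)\,+\,z\,\bigl(a\,V(\mu^-)+\ep\,V(\mu)\bigr)\\
&\,=\,a\,\bigl(V(\mu)+z\,V(\mu^-)\bigr)\,=\,a\,W(\mu),
\end{align*}
which is \eqref{eq:Pieri}. \qed

\subsection{Proof of Theorem~\ref{thm:NHLF}}
Set $t_r=r$ for all $r$. By \eqref{eq:steps}, we have $x_i-y_j=h(i,j)$ for
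$(i,j)\in\la$, and $t(\la)-t(\mu)=|\la|-|\mu|$. Since $\ED(\la/\la)=\{\la\}$, the right
side of \eqref{eq:NHLF} equals
\[
g(\mu)\,:=\,|\la/\mu|!\ \frac{W_\la(\mu;t)}{W_\la(\la;t)}\,.
\]
Clearly $g(\la)=1$, and for $\mu\subsetneq\la$ Lemma~\ref{lem:Pieri} gives
$g(\mu)=\sum_{\mu\to\nu\subseteq\la}g(\nu)$. The numbers $f^{\la/\mu}$ have the same
initial value and satisfy the same recursion, as one sees by deleting the entry~$1$ from a
tableau. Hence $g(\mu)=f^{\la/\mu}$. \qed

\medskip

If we iterate \eqref{eq:Pieri} without specializing $t$, we get the multivariate formula
of~\cite{GKMK}, in the form given in \cite[Thm.~1.1]{PP}. The case $\mu=\emp$ is due to Pak
and Postnikov.

\begin{corollary}
For all partitions $\mu\subseteq\la$, with $n=|\la/\mu|$, we have:
\[
\sum_{\mu=\nu^0\to\nu^1\to\cdots\to\nu^n=\la}\ \prod_{r=0}^{n-1}\frac1{t(\la)-t(\nu^r)}
\,=\sum_{D\in\ED(\la/\mu)}\ \prod_{(i,j)\in\la\setminus D}\frac1{x_i-y_j}\,.
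\]
\end{corollary}

\section{Proof of the first $q$-NHLF}\label{sec:q}

\subsection{Determinantal lemma}
The same induction evaluates $W_\la(\mu;t)$ as a determinant. Let
$\ell_i=\la_i+d-i+1$ and $m_j=\mu_j+d-j+1$ be the numbers of the north steps of $\la$ and
$\mu$, so that $x_i=t_{\ell_i}$. Put $p_m(x)=(x-t_1)\cdots(x-t_{m-1})$.

\begin{lemma}[cf.~\cite{IN,KT,LRS}]\label{lem:det}
For all partitions $\la$ and $\mu$, we have:
\[
\det\bigl[p_{m_j}(x_i)\bigr]_{i,j=1}^d\,=\,W_\la(\mu;t)\prod_{1\le i<j\le d}(x_i-x_j).
\]
\end{lemma}

\begin{proof}
First let $\la=\emp$, so that $x_1,\ldots,x_d$ are $t_d,\ldots,t_1$. If $\mu\neq\emp$, then
$m_1>d$ and the first column vanishes. If $\mu=\emp$, then $p_{m_j}$ is monic of degree $d-j$,
and we get the Vandermonde determinant.

For $\la\ne\emp$, take $k,\ka,z,t'$ as in~\S\ref{ss:induction}. The $x_i$ are the same for
$(\la,t)$ and $(\ka,t')$, so it suffices to show that the determinant satisfies
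\eqref{eq:WV}. Let $p'_m$ be the polynomials defined by $t'$. Then
\[
p_m=p'_m\quad\text{for } m\neq k+1,\qquad\qquad p_{k+1}=p'_{k+1}+z\,p'_k\,.
\]
If step $k+1$ of $\mu$ goes east, then the determinant is unchanged and $\mu^-$ is undefined.
If it goes north, then linearity in the corresponding column produces one extra term: $z$ times
the determinant with $p'_k$ in place of $p'_{k+1}$. This determinant is the one for $\mu^-$ if
step $k$ goes east, and it has two equal columns if step $k$ goes north.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:q}}
We specialize Lemma~\ref{lem:det}, following \cite[\S4]{MPP1}. Note that $p_{m_j}(x_i)=0$ when
$m_j>\ell_i$. So for $\mu=\la$ the matrix is triangular, with determinant
$\prod_i p_{\ell_i}(x_i)$. Dividing the lemma by this special case gives
\begin{equation}\label{eq:ratio}
\sum_{D\in\ED(\la/\mu)}\ \prod_{(i,j)\in\la\setminus D}\frac1{x_i-y_j}
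\,=\,\det\Biggl[\,\prod_{r=m_j}^{\ell_i-1}\frac1{t_{\ell_i}-t_r}\Biggr]_{i,j=1}^d,
\end{equation}
where the entries with $m_j>\ell_i$ are zero.

Write $(q)_n=(1-q)\cdots(1-q^n)$, and let $1/(q)_n=0$ for $n<0$. The Jacobi--Trudi identity
\cite[Thm.~7.16.1]{EC2}, evaluated at $1,q,q^2,\ldots$, states that
\[
s_{\la/\mu}(1,q,q^2,\ldots)\,=\,\det\bigl[1/(q)_{\ell_i-m_j}\bigr]_{i,j=1}^d\,.
\]
Now set $t_r=-q^r$. The $(i,j)$ entry in \eqref{eq:ratio} becomes
$q^{\binom{m_j}2-\binom{\ell_i}2}/(q)_{\ell_i-m_j}$. The right side of \eqref{eq:ratio} is
therefore $q^{-N}s_{\la/\mu}(1,q,q^2,\ldots)$, where
\[
N\,=\,\sum_{i=1}^d\left[\binom{\ell_i}2-\binom{m_i}2\right]\,=\sum_{(i,j)\in\la/\mu}(d+j-i).
\]
On the left side, \eqref{eq:steps} gives
\[
\frac1{x_i-y_j}\,=\,q^{-(d+j-i)}\,\frac{q^{\la'_j-i}}{1-q^{h(i,j)}}\,.
\]
Tokens never leave their diagonals, so for every $D$ the product of the factors $q^{-(d+j-i)}$
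over $\la\setminus D$ is $q^{-N}$. Cancelling $q^{-N}$ completes the proof. \qed

\section{Final remarks}\label{sec:final}

\subsection{}
The statement of Lemma~\ref{lem:Pieri} is known. It is the equivariant Chevalley formula for the
Grassmannian, restricted to a fixed point~\cite{IN}. After the change $y_j\mapsto-y_j$, it is the
polynomial identity proved bijectively in~\cite{Kon}. The passage from such a recursion to a sum
over standard tableaux goes back at least to Molev and Sagan~\cite{MS}, and was used by Naruse.

\subsection{}
Ikeda and Naruse \cite[\S4]{IN} identify excited diagrams with reduced subwords, using the theory
of fully commutative elements. In that language, Lemma~\ref{lem:corner} sorts the subwords by
whether they use the letter at one end of the word, and \eqref{eq:WV} is the standard recursion
behind the localization formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}. The proof
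of Lemma~\ref{lem:det} is this recursion applied to factorial Schur functions. Working with tokens
lets us bypass the identification with subwords.

\subsection{}\label{ss:fin-YB}
Exchanging two parameters by a local relation, one cell at a time, is the usual pattern of a
Yang--Baxter argument. Panova and Petrov~\cite{PP} obtained Lemma~\ref{lem:Pieri} from the
Yang--Baxter equation, after encoding excited diagrams as configurations of a vertex model. Our
induction follows the same pattern, but needs neither the model nor an $R$-matrix. The only local
relation is \eqref{eq:swap}, which says that adding a cell and removing a corner commute, except
when the same cell is involved. This is the familiar relation $DU-UD=I$ in Young's
lattice~\cite{Sta}, taken one diagonal at a time.

\subsection{}
Our proof involves a cancellation, of the two terms $\ep z\,V(\mu)$, so it does not replace the
bijection in~\cite{Kon}. We have not treated the $q$-analogue for reverse plane partitions or the
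formulas for shifted shapes, which \cite{MPP2} quotes from \cite{MPP1} and \cite{Nar}. It would be
interesting to see whether removing a corner gives equally short proofs of these.

\end{document}
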